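\documentclass{article}
\usepackage{a4,amsmath,amssymb}

\newcommand{\ov}{\overline}
\newcommand{\HH}{{\rm H}^1(\Lambda,\Lambda)}
\newcommand{\D}{\mathcal{D}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pgl}{\mathfrak{pgl}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\ad}{ad}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Kor}[Def]{Corollary}
\newtheorem{Bem}[Def]{Remark}
\newenvironment{Bew}{\noindent{\it Proof:}}
  {\begin{flushright}{\it q.e.d.} \theDef\end{flushright}}

\title{Weights on arrows and the semisimplicity of the first Hochschild
cohomology of a monomial algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand\abstractname{R\'esum\'e}
\begin{abstract}
Strametz a d\'etermin\'e quand l'alg\`ebre de Lie $\HH$ d'une alg\`ebre
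monomiale est semi-simple. Nous proposons une preuve courte de son
th\'eor\`eme, valable sur tout corps. Elle repose sur des graduations o\`u
chaque fl\`eche est de poids $1$ ou $2$.
\end{abstract}
\renewcommand\abstractname{Abstract}
\begin{abstract}
Strametz determined when the Lie algebra $\HH$ of a finite dimensional monomial
algebra is semisimple. We give a short proof of her theorem, valid over every
field, by means of gradings in which each arrow has weight $1$ or $2$. One
further choice of weights yields her description of the radical.
\end{abstract}

\bigskip
{\bf 2020 Mathematics Subject Classification:} 16E40 16W25

\bigskip
{\bf Keywords}: Hochschild cohomology, Euler derivation, monomial algebra

\section{Introduction}

The derivations of an algebra $\Lambda$ modulo the inner ones form a Lie algebra,
the first Hochschild cohomology group $\HH$. For monomial algebras its structure
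was worked out by Strametz in \cite{St}, with the help of a preorder on parallel
arrows which Guil-Asensio and Saor\'{\i}n had introduced in their study of
automorphism groups \cite{GAS}. Her main theorem (4.15 in \cite{St}) characterizes
the semisimplicity of $\HH$ in terms of the quiver and its relations.
S\'anchez-Flores \cite{SF} reformulated this criterion in characteristic $0$ and
deduced from it a vanishing theorem for the higher cohomology. Solvability
criteria for more general algebras were obtained in \cite{ER}, \cite{LR} and
\cite{RSS}.

Our aim is a simpler proof of Strametz's theorem in its full generality. The
original proof is the only one we know of. It transfers the bracket to a minimal
resolution, constructs a basis of the degree zero part of $\HH$, computes the
radical, and finally examines when the radical vanishes. We need none of these
four steps. To each arrow we attach a grading of $\Lambda$ for which there is no
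derivation of negative degree. If $\HH$ is semisimple, the Euler derivation of
such a grading must be inner. This gives a single equation, (\ref{potential})
below, from which both the shape of the quiver and the condition on the relations
can be read off. No result from the literature is used in the proofs.

What is new here, as far as we know, is the choice of weights adapted to the
preorder and its use in place of the radical. The other ingredients have
precedents. Working with derivations that vanish on the vertices is standard (see
\cite{LR}). Lemma \ref{arrows} is a version of part of Proposition 4.7 in
\cite{St}. For the grading by length, solvable ideals like that of Lemma
\ref{euler} occur in \cite{St} and \cite{SF}, as does the computation for trees.
Derivations defined by gradings were studied by Farkas, Green and Marcos
\cite{FGM}, following Assem and de la Pe\~na. For their relation to cycles of the
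quiver, and for Bardzell and Marcos's theorem that a connected monomial algebra
with $\HH=0$ has a tree as its quiver, see section 5 of \cite{BR}. Gradings
without derivations of negative degree are also a familiar tool for commutative
local algebras (see for instance \cite{LYZ}).

Section 2 contains two lemmas on derivations, and section 3 contains the proof of
the theorem. Section 4 is not needed for that proof. It shows that Strametz's
theorems on the radical and on the bracket can be recovered just as directly.

We now fix the notation. Let $k$ be any field and $Q$ a finite connected quiver
with vertex set $Q_0$ and arrow set $Q_1$. A path $\gamma$ has source $s(\gamma)$
and terminus $t(\gamma)$, and $\gamma=t(\gamma)\gamma s(\gamma)$ in the path
algebra $kQ$. Paths with the same source and the same terminus are parallel. The
set of classes of parallel arrows is written $Q_1//$, and $\ov{Q}$ is the quiver
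which keeps one arrow from each class. We call $\ov{Q}$ a tree if its underlying
graph has no cycle, cycles of length $1$ and $2$ included.

Throughout, $\Lambda=kQ/\langle Z\rangle$ is finite dimensional and $Z$ is a set
of paths of length $\ge2$. The paths outside $\langle Z\rangle$ form a basis $B$
of $\Lambda$. An element of $B$ \emph{occurs} in $x\in\Lambda$ if its coefficient
in $x$ is nonzero. We write $E=kQ_0$, and $r$ for the ideal of $\Lambda$ generated
by the arrows. The radical $\Rad L$ of a finite dimensional Lie algebra $L$ is its
largest solvable ideal. As in \cite{St}, $L$ is semisimple if $L\neq0$ and
$\Rad L=0$. Finally $\pgl(n,k):=\gl(n,k)/k1$.

\section{Derivations and weights}

Let $\D$ be the Lie algebra of derivations of $\Lambda$ which vanish on $E$. If
$D$ is any derivation and $x=\sum_{e\in Q_0}D(e)e$, the Leibniz rule gives
$D(e)=xe-ex$ for every vertex $e$, so that $D-\ad x\in\D$. Moreover $\ad y$ lies
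in $\D$ exactly when $y$ commutes with $E$. Therefore
$$\HH=\D/\ad C,\qquad\mbox{where}\quad C:=\bigoplus_{e\in Q_0}e\Lambda e.$$
An element $D$ of $\D$ is determined by the values $D(a)\in t(a)\Lambda s(a)$,
$a\in Q_1$. Conversely, any choice of such values extends by the Leibniz rule to a
derivation $kQ\rightarrow\Lambda$ vanishing on $E$, and this defines an element of
$\D$ if and only if it kills $Z$. For a path $\gamma\in B$ parallel to an arrow
$a$, let $(a,\gamma)$ be the derivation $kQ\rightarrow\Lambda$ which sends $a$ to
$\gamma$ and the other arrows to $0$.

A \emph{weight} is a map $w:Q_1\rightarrow\{1,2,\ldots\}$, extended additively to
paths. Since the relations are paths, every weight grades $\Lambda$. The
homogeneous components of a derivation are derivations, so $\D=\bigoplus_i\D^w_i$
is a graded Lie algebra. The \emph{Euler derivation}
$\varepsilon_w:\gamma\mapsto w(\gamma)\gamma$ belongs to $\D_0^w$ and satisfies
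\begin{equation}\label{eigen}
 [\varepsilon_w,D]=iD\qquad\mbox{for all }D\in\D_i^w.
\end{equation}
The constant weight $1$ gives the length of paths and is denoted by $\ell$.

The hypothesis of Strametz's theorem is the vanishing of the space
$L_{-1}:=\D^\ell_{-1}$ of those elements of $\D$ which map $Q_1$ into $E$.
Equivalently, no vertex occurs in $D(a)$ for any $D\in\D$ and $a\in Q_1$.

\begin{Def}[see \cite{GAS}, \cite{St}]
 For arrows $a$ and $b$ we write $b\le a$ if they are parallel and if, for every
 path $uav\in\langle Z\rangle$, the path $ubv$ also lies in $\langle Z\rangle$.
 Here $u$ and $v$ are paths, possibly trivial. We call $\langle Z\rangle$
 completely saturated if $b\le a$ for all parallel arrows $a,b$.
\end{Def}

This relation is clearly reflexive and transitive. It is the same as the one in
\cite{St}, where the condition is that $(a,b)$ kill $Z$. Indeed, it suffices to
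test our condition on paths $uav\in Z$. For $a\neq b$, the paths obtained by
replacing one appearance of $a$ by $b$ in a given path are distinct, so their sum
vanishes in $\Lambda$ if and only if each of them does. For $a=b$ both conditions
hold. In particular
\begin{equation}\label{units}
 (a,b)\in\D\qquad\mbox{whenever}\quad b\le a.
\end{equation}

\begin{Lem}\label{arrows}
 Let $D\in\D$ and $a,b\in Q_1$. If $b$ occurs in $D(a)$, then $b\le a$.
\end{Lem}

\begin{Bew}
 The two arrows are parallel, and we may assume $b\neq a$. Replacing $D$ by its
 component in $\D_0^\ell$, we may also assume that $D$ preserves length. For a
 path $uav\in\langle Z\rangle$ we have
 $$0=D(u)\,av+u\,D(a)\,v+ua\,D(v).$$
 If $ubv$ belonged to $B$, it would occur in the middle term. It would not occur
 in the other two, since their paths have the arrow $a$ in the position where
 $ubv$ has $b$. Hence $ubv\in\langle Z\rangle$.
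\end{Bew}

\begin{Lem}\label{euler}
 Suppose that $L_{-1}=0$. Let $w$ be a weight such that $\max w\le2\min w$ on
 $Q_1$ and such that $w(b)\ge w(a)$ whenever $b\le a$. Then $\D_i^w=0$ for $i<0$,
 and $k\varepsilon_w+\D^w_{>0}$ is a solvable ideal of $\D$. In particular, if
 $\HH$ is semisimple, then $\varepsilon_w\in\ad C$.
\end{Lem}

\begin{Bew}
 Let $D\in\D$ and $a\in Q_1$. By the hypothesis $L_{-1}=0$ and Lemma
 \ref{arrows}, a path occurring in $D(a)$ is either an arrow $b\le a$ or a path of
 length $\ge2$. In both cases its weight is at least $w(a)$. So $D$ has no
 component of negative degree. By (\ref{eigen}) it follows that
 $[\D,\,k\varepsilon_w+\D^w_{>0}]\subset\D^w_{>0}$. The Lie algebra $\D^w_{>0}$ is
 nilpotent, being finite dimensional and positively graded. Thus
 $k\varepsilon_w+\D^w_{>0}$ is a solvable ideal, and so is its image in $\HH$.
\end{Bew}

\section{The semisimplicity of $\HH$}

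The following fact about matrices is classical. We prove it in order to account
for the exception in characteristic $2$.

\begin{Lem}\label{matrices}
 If $n=2=\car k$, then $\gl(n,k)$ is solvable. In all other cases
 $\Rad\gl(n,k)=k1$, and so $\Rad\pgl(n,k)=0$.
\end{Lem}

\begin{Bew}
 If $n=2=\car k$, the derived algebra is spanned by $1,e_{12},e_{21}$, which
 commute modulo $k1$. In the other cases let $J$ be an ideal containing a
 nonscalar matrix $x$. We show that $J$ is not solvable. Below, $i,j,l$ denote
 distinct indices, and in each display we use the first identity if $\car k\neq2$
 and the second if $n\ge3$.

 The ideal $J$ contains a nondiagonal matrix unit. For diagonal $x$ this follows
 from $[x,e_{ij}]=(x_{ii}-x_{jj})e_{ij}$, and otherwise from
 $$[e_{ji},[e_{ji},x]]=-2x_{ij}e_{ji},\qquad
   [e_{jl},[e_{ii},[e_{jj},x]]]=x_{ij}e_{il}.$$
 If an ideal contains $e_{ij}$, then so does its derived ideal, because
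 $$[[e_{ij},e_{ji}],e_{ij}]=2e_{ij},\qquad
   [[e_{ij},e_{jl}],[e_{li},e_{ij}]]=e_{ij}.$$
 Hence the derived series of $J$ never reaches $0$.
\end{Bew}

\begin{Thm}[Strametz]\label{main}
 Let $\Lambda=kQ/\langle Z\rangle$ be a finite dimensional monomial algebra with
 $Q$ connected and $L_{-1}=0$. Then the following are equivalent:
 \begin{enumerate}
  \item[(i)] $\HH$ is a semisimple Lie algebra.
  \item[(ii)] $\ov{Q}$ is a tree, $\langle Z\rangle$ is completely saturated, some
   class of parallel arrows has at least two elements and, if $\car k=2$, no class
   has exactly two elements.
  \item[(iii)] $\HH$ is isomorphic to
   $\prod_{\ov{\alpha}\in Q_1//}\pgl(|\ov{\alpha}|,k)$, this product is nonzero
   and, if $\car k=2$, we have $|\ov{\alpha}|\neq2$ for all $\ov{\alpha}$.
 \end{enumerate}
\end{Thm}

\begin{Bew}
 Note first that if $y\in C$ and $y\equiv\sum_{e\in Q_0}f(e)e$ modulo $r$, with
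 $f(e)\in k$, then
 \begin{equation}\label{inner}
  (\ad y)(c)\equiv\bigl(f(t(c))-f(s(c))\bigr)\,c\pmod{r^2}
  \qquad\mbox{for all }c\in Q_1.
 \end{equation}

 {\it (ii)}\ $\Rightarrow$\ {\it (iii)}\ : Suppose only that $\ov{Q}$ is a tree
 and that $\langle Z\rangle$ is completely saturated. A path of $Q$ gives a walk
 without backtracking in the tree, so its length is the distance between its ends.
 Hence $C=E$, and every path parallel to an arrow is an arrow. Restriction to
 $kQ_1$ therefore embeds the Lie algebra $\D$ in
 $\prod_{\ov{\alpha}}\gl(k\ov{\alpha})$, and this embedding is onto by
 (\ref{units}). On a tree the differences $f(t(c))-f(s(c))$ along the edges can be
 prescribed arbitrarily. So by (\ref{inner}) the image of $\ad C$ is the product
 of the spaces of scalar matrices, and
 \begin{equation}\label{product}
  \HH\simeq\prod_{\ov{\alpha}\in Q_1//}\pgl(|\ov{\alpha}|,k).
 \end{equation}
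 The remaining conditions in {\it (iii)} restate those in {\it (ii)}.

 {\it (iii)}\ $\Rightarrow$\ {\it (i)}\ : By Lemma \ref{matrices} a solvable ideal
 of the product projects to $0$ in every factor.

 {\it (i)}\ $\Rightarrow$\ {\it (ii)}\ : Fix an arrow $a$. Let $w$ give weight $2$
 to the arrows $c\le a$ and weight $1$ to all the others. Lemma \ref{euler}
 applies to $\ell$ and, since $\le$ is transitive, to $w$. Thus
 $\varepsilon_w-\varepsilon_\ell\in\ad C$. By (\ref{inner}) there is a function
 $f:Q_0\rightarrow k$ such that, for every arrow $c$,
 \begin{equation}\label{potential}
  f(t(c))-f(s(c))=
  \begin{cases}1&\mbox{if }c\le a,\\ 0&\mbox{otherwise.}\end{cases}
 \end{equation}
 The left hand side equals $1$ for $c=a$, hence for every $c$ parallel to $a$. So
 all these arrows satisfy $c\le a$. Furthermore $f$ changes its value along the
 edge of $\ov{Q}$ representing $a$ and along no other edge, so that edge lies on
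 no cycle. As $a$ was arbitrary, $\langle Z\rangle$ is completely saturated and
 $\ov{Q}$ is a tree.

 Consequently (\ref{product}) holds. Some $|\ov{\alpha}|$ is at least $2$ because
 $\HH\neq0$. If $\car k=2$, none equals $2$, because the corresponding factor
 would be a nonzero solvable ideal by Lemma \ref{matrices}.
\end{Bew}

\section{Application to the radical and the bracket}

Write $a\approx b$ if $a\le b$ and $b\le a$, and let $\mathcal{N}$ be the space of
elements of $\D$ which map $Q_1$ into $r^2$. If $L_{-1}=0$, then (\ref{units}) and
Lemma \ref{arrows} give
\begin{equation}\label{split}
 \D=\Bigl(\bigoplus_{b\le a}k\,(a,b)\Bigr)\oplus\mathcal{N}.
\end{equation}
The image of the first summand in $\HH$ is the subalgebra called $L_0$ in
\cite{St}. The next statement comprises Theorem 4.10 and Corollary 4.11 of that
paper.

\begin{Thm}[Strametz]\label{radical}
 Suppose that $L_{-1}=0$. Then $\Rad L_0$ is spanned by the classes of
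 \begin{itemize}
  \item the sums $\sum_{a\in S}(a,a)$, where $S\in Q_1/\!\approx$,
  \item the $(a,b)$ such that $b\le a$ and $a\not\le b$,
  \item if $\car k=2$, the $(a,b)$ such that $a$ and $b$ lie in a class
   $S\in Q_1/\!\approx$ with $|S|=2$.
 \end{itemize}
 Together with the image of $\mathcal{N}$ they span $\Rad\HH$. The quotient of
 $\HH$ by its radical is $\prod_S\pgl(|S|,k)$, where $S$ runs through the classes
 with $|S|\ge2$ if $\car k\neq2$, and through those with $|S|\ge3$ if $\car k=2$.
\end{Thm}

\begin{Bew}
 Take $w(a):=|Q_1|+|\{c\in Q_1\mid a\le c\}|$. If $b\le a$, then $w(b)\ge w(a)$,
 with equality exactly when $a\approx b$. Every path of length $\ge2$ weighs more
 than every arrow. So Lemma \ref{euler} applies, and (\ref{split}) shows that
 $\D_0^w=\prod_{S\in Q_1/\approx}\gl(kS)$, while the solvable ideal $\D^w_{>0}$ is
 spanned by $\mathcal{N}$ and the second family above. Hence
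 $$\Rad\D=\Bigl(\prod_{S\in Q_1/\approx}\Rad\gl(kS)\Bigr)\oplus\D^w_{>0}.$$
 By (\ref{inner}) this contains $\ad C$, so $\Rad\HH=(\Rad\D)/\ad C$. The
 assertions about $\HH$ now follow from Lemma \ref{matrices}. Since $\ad C$ is
 graded by length, $L_0$ is a complement of the image of $\mathcal{N}$. That image
 is a solvable ideal, so the projection onto $L_0$ maps $\Rad\HH$ onto $\Rad L_0$.
\end{Bew}

\begin{Kor}[4.12 in \cite{St}]
 If $L_{-1}=0$, then $\HH$ is solvable if and only if every class
 $S\in Q_1/\!\approx$ has one element, or at most two elements when $\car k=2$.
\end{Kor}

\begin{Bem}
 \rm The description of the bracket in Theorem 2.7 of \cite{St} follows from the
 first paragraph of section 2, with no hypothesis on $L_{-1}$. Write
 $\eta^{(a,\gamma)}$ for the value of $(a,\gamma)$ on a path $\eta$. The space
 ${\rm Ker}\,\psi_1$ of \cite{St} consists by definition of the linear
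 combinations of the $(a,\gamma)$ which kill $Z$, so it is $\D$. The space
 ${\rm Im}\,\psi_0$ is spanned by the $\ad\gamma$ with $\gamma\in B$ a closed
 path, so it is $\ad C$. Evaluating $DD'-D'D$ on the arrows shows that the
 commutator of $\D$ is the restriction of the bilinear operation
 $$[(a,\gamma),(b,\eta)]=(b,\eta^{(a,\gamma)})-(a,\gamma^{(b,\eta)}),$$
 where the symbols on the right are extended linearly in their second entry.
\end{Bem}

\end{document}
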